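\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem*{thm*}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\RR}{\mathcal{R}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\cof}{cof}

\begin{document}
\title[Removable sets for Lipschitz metrics]{On the removable sets for Lipschitz metrics of nonnegative scalar curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lee and LeFloch proved that closed sets of zero $(n-1)$-dimensional Hausdorff measure are removable for Lipschitz metrics of nonnegative scalar curvature. We show that this condition characterizes the removable compact subsets of $\R^n$ when $n=2$, and in no higher dimension. For $n\geq3$ we construct a set of positive $(n-1)$-dimensional measure across which the positive mass theorem holds. We also prove that the theorem fails across some purely unrectifiable sets of finite measure.
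\end{abstract}
\maketitle

\section{Introduction}\label{sec1}

The positive mass theorem for metrics with corners along a hypersurface, proved by Miao \cite{Mi}, requires an inequality between the mean curvatures of the two sides. Lee \cite{Le} showed that a Lipschitz metric needs no condition at all along a singular set of sufficiently low dimension. Lee and LeFloch \cite{LL} then proved the following. If a Lipschitz metric has nonnegative scalar curvature outside a closed set $\Sigma$ with
\begin{equation}\label{eq1.1}
\HH^{n-1}(\Sigma)=0,
\end{equation}
then its scalar curvature is nonnegative in the sense of distributions. We call a set with this extension property \emph{removable}. On spin manifolds the positive mass theorem follows. Jiang, Sheng and Zhang \cite{JSZ} obtained it under \eqref{eq1.1} without the spin assumption; see \cite{LLS} for recent work on distributional scalar curvature.

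Hypersurfaces show that the exponent in \eqref{eq1.1} cannot be increased. They do not tell us whether \eqref{eq1.1} is necessary for a given set, and to our knowledge this has not been decided in any dimension. The natural way to produce curvature on $\Sigma$ is a conformal change built from a Lipschitz function which is harmonic off $\Sigma$. For sets of finite $\HH^{n-1}$ measure, a nontrivial function of this kind exists exactly when $\Sigma$ is not purely unrectifiable, by theorems of David and Mattila \cite{DM} and of Nazarov, Tolsa and Volberg \cite{NTV}. So there are two plausible descriptions of removability: zero measure, or, among sets of finite measure, pure unrectifiability. Our main result says that the first is correct only in the plane, and that the second is never correct.

\begin{thm*}
\leavevmode
\begin{enumerate}
\item A compact set $\Sigma\subset\R^2$ is removable if and only if $\HH^1(\Sigma)=0$.
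\item For every $n\geq3$ there is a removable compact set $\Sigma\subset\R^n$ with $0<\HH^{n-1}(\Sigma)<\infty$.
\item Let $n\geq 3$, and let the compact set $\Sigma\subset\R^n$ be uniformly disconnected, or of the form $K\times[0,1]^{n-2}$. Then $\Sigma$ is removable if and only if $\HH^{n-1}(\Sigma)=0$.
\end{enumerate}
\end{thm*}

For $n\geq3$ we also prove that $\Sigma$ is removable precisely when the positive mass theorem holds for all Lipschitz metrics on $\R^n$ which are singular only on $\Sigma$. Thus (2) extends that theorem to a singular set which does not satisfy \eqref{eq1.1}. In the other direction, (3) gives metrics of negative mass which are singular only on a self-similar Cantor set of dimension $n-1$. We do not obtain a geometric description of all removable sets for $n\geq3$.

Section \ref{sec2} contains the definitions and the results that we quote. In Section \ref{sec3} we reduce the problem to a linear one, about the double divergence of Lipschitz fields of symmetric matrices. Parts (1), (2) and (3) are proved in Sections \ref{sec4}, \ref{sec5} and \ref{sec6}. The dimension enters as follows. In the plane, every measure with linear growth is locally the double divergence of a Lipschitz field. For $n\geq3$ the analogous statement fails, because a thin pile of parallel discs has very little area.

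The planar construction combines three known devices. We use kernels supported in cones, as in Smith's representation formulas \cite{Sm}. We choose each correction according to the current value of the solution, an idea of Uchiyama \cite{U}. Finally, we localize on the Whitney balls of a level set of a positive potential. This goes back at least to \cite{MW}, and is carried out for a nonnegative Calder\'on--Zygmund kernel in \cite[\S4]{HMP}. The set in (2) is obtained by prescribing a tangent measure, in the manner of O'Neil \cite{O}.

\smallskip
\emph{About the notation}: $C$ denotes a constant which may change from line to line, and $A\lesssim B$ means $A\leq CB$. Matrices carry the Hilbert--Schmidt product $s:s'$ and the corresponding norm. We fix a smooth radial function $\eta\geq0$ with integral $1$ and compact support in the open unit ball, and put $\eta_r=r^{-n}\eta(\cdot/r)$ and $\eta_0=\delta_0$. The fundamental solution of the Laplacian is $\Gamma$, so that $\Delta\Gamma=\delta_0$.

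\section{Notation and basic definitions}\label{sec2}

A \emph{field} is a function with values in the symmetric $n\times n$ matrices. We write
\[
(\dv S)_i=\sum_j\partial_jS_{ij},\qquad \LL S=\sum_{i,j}\partial_i\partial_jS_{ij}.
\]
A \emph{Lipschitz metric} on an open set $\Omega\subset\R^n$, $n\geq2$, is a locally Lipschitz, positive definite field $g$. Its cofactor matrix is $A=\cof g=(\det g)g^{-1}$. The metric is recovered from it by $g=(\det A)^{1/(n-1)}A^{-1}$.

If $g$ is smooth, the terms of its scalar curvature $R_g$ which contain second derivatives are
\[
(g^{ik}g^{jl}-g^{ij}g^{kl})\,\partial_i\partial_jg_{kl},
\]
with summation over repeated indices. On the other hand,
\[
\partial_j(\cof g)_{ij}=-\det g\,(g^{ik}g^{jl}-g^{ij}g^{kl})\,\partial_jg_{kl}.
\]
Hence $(\det g)R_g=-\LL(\cof g)+q_g$, where $q_g$ is a quadratic form in $\nabla g$ whose coefficients are smooth functions of $g$. This is a Riemannian version of the Landau--Lifshitz form of the Einstein equations. For a Lipschitz metric we define the distribution
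\begin{equation}\label{eq2.1}
\RR_g:=-\LL(\cof g)+q_g .
\end{equation}
Since $\dv\cof g$ and $q_g$ are locally bounded, $\RR_g$ acts on compactly supported Lipschitz functions.

The distributional scalar curvature of \cite{LL} is obtained from $\int R_g\,u\,d\mathrm{vol}_g$ by one integration by parts. Mollifying $g$ and using dominated convergence, we see that it equals $\langle\RR_g,u/\sqrt{\det g}\rangle$. So it is nonnegative if and only if $\RR_g\geq0$.

\begin{defn}
Let $\Sigma\subset\R^n$ be compact. A Lipschitz metric on an open set $\Omega\supset\Sigma$ is \emph{admissible for} $\Sigma$ if it is smooth and satisfies $R_g\geq0$ in $\Omega\setminus\Sigma$. The set $\Sigma$ is \emph{removable} if $\RR_g\geq0$ for every admissible metric $g$.
\end{defn}

Let $n\geq3$. A Lipschitz metric on $\R^n$ which is smooth near infinity is \emph{asymptotically flat} if $R_g$ is integrable near infinity and $|\nabla^k(g-I)|=O(|x|^{-q-k})$ for $k=0,1,2$ and some $q>(n-2)/2$. Its \emph{mass} is a positive dimensional multiple of
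\begin{equation}\label{eq2.2}
\lim_{r\to\infty}\int_{|x|=r}\sum_{i,j}(\partial_jg_{ij}-\partial_ig_{jj})\frac{x_i}{r}\,d\HH^{n-1}.
\end{equation}
We need the following special cases of the results of Lee and LeFloch.

\begin{thm}[{\cite[Proposition 5.2 and Theorem 1.1]{LL}}]\label{thm2.1}
\leavevmode
\begin{enumerate}
\item A compact set $\Sigma\subset\R^n$ with $\HH^{n-1}(\Sigma)=0$ is removable.
\item An asymptotically flat Lipschitz metric on $\R^n$, $n\geq3$, with $\RR_g\geq0$ has nonnegative mass.
\end{enumerate}
\end{thm}

A positive measure $\mu$ has \emph{$(n-1)$-growth} if $\mu(B(x,r))\leq Cr^{n-1}$ for all $x$ and $r$. By Frostman's lemma \cite[Theorem 8.8]{Ma}, a compact set supports a nonzero measure with $(n-1)$-growth if and only if it has positive $\HH^{n-1}$ measure.

\section{Reduction to a linear problem}\label{sec3}

\begin{thm}\label{thm3.1}
Let $\Sigma\subset\R^n$ be compact, $n\geq2$. The following are equivalent.
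\begin{enumerate}
\item $\Sigma$ is not removable.
\item There are a Lipschitz field $S$ and a bounded function $h$, both with compact support, such that $\int h>0$ and the distribution $T=\LL S+h$ is a smooth nonpositive function outside $\Sigma$.
\end{enumerate}
If $n\geq3$, they are also equivalent to:
\begin{enumerate}
\item[(3)] There is an asymptotically flat Lipschitz metric on $\R^n$ which is admissible for $\Sigma$ and has negative mass.
\end{enumerate}
\end{thm}

\begin{proof}
That (3) implies (1) follows from Theorem \ref{thm2.1}.

Assume (1). Take an admissible $g$ and a test function $\varphi\geq0$ with $\langle\RR_g,\varphi\rangle<0$. By \eqref{eq2.1} and the product rule, $T=-\varphi\RR_g$ has the form $\LL(\varphi\cof g)+h$, with $h$ bounded and compactly supported. Since $\int h=\langle T,1\rangle>0$, we get (2).

Now assume (2), and put $m=\int h$. We first make $S$ smooth outside $\Sigma$. Let $(\psi_i)_{i\geq1}$ be a smooth, locally finite partition of unity on $\R^n\setminus\Sigma$, with compact supports of diameter at most $1$. Set
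\[
E_i=(\psi_iS)*\eta_{\varepsilon_i}-\psi_iS .
\]
Each $\LL(\psi_iS)$ is a bounded function, and $S\otimes\nabla\psi_i$ is continuous. Choose $\varepsilon_i\in(0,1)$ so small that the closed $\varepsilon_i$-neighborhoods of the sets $\supp\psi_i$ still form a locally finite family in $\R^n\setminus\Sigma$, and that the four quantities
\[
\|E_i\|_\infty,\quad \|\LL E_i\|_{L^{2n}},\quad\|\psi_i*\eta_{\varepsilon_i}-\psi_i\|_\infty,\quad
\|(S\otimes\nabla\psi_i)*\eta_{\varepsilon_i}-S\otimes\nabla\psi_i\|_\infty
\]
are at most $2^{-i}$. Then $|\nabla E_i|\leq 2^{-i}+\|\nabla S\|_\infty(2\psi_i+2^{-i})$. So $S'=S+\sum_iE_i$ is Lipschitz, compactly supported and smooth outside $\Sigma$. Moreover $T=\LL S'+h'$, where $h'=h-\sum_i\LL E_i\in L^{2n}$ has compact support and integral $m$. The function $h'$ is smooth outside $\Sigma$, because $T$ and $S'$ are.

Let $\vartheta=\kappa(1+|x|^2)^{-(n+1)/2}$, with $\kappa>0$ chosen so that $\int\vartheta=m/2$. Put $w=\Gamma*(h'-\vartheta)$. Then $w\in C^1(\R^n)$, and $w$ is smooth outside $\Sigma$. If $n\geq3$, we have $|\nabla^kw|=O(|x|^{2-n-k})$ at infinity for $k\leq2$, since $h'$ has compact support and $\vartheta$ is radial. Let $\Omega=\R^n$ if $n\geq3$. If $n=2$, let $\Omega$ be an open disc containing $\Sigma\cup\supp T$. For small $\varepsilon>0$, define a Lipschitz metric on $\Omega$ by
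\[
\cof g=I+\varepsilon(S'+wI).
\]
It is smooth outside $\Sigma$, and \eqref{eq2.1} gives
\[
\RR_g=-\varepsilon T+\varepsilon\vartheta+q_g .
\]
We have $|q_g|\lesssim\varepsilon^2(1+|x|)^{2-2n}$ in $\Omega$, and $2n-2\geq n+1$ when $n\geq3$. So $|q_g|\leq\varepsilon\vartheta/2$ in $\Omega$ for small $\varepsilon$. It follows that $R_g>0$ outside $\Sigma$. On the other hand, if $\varphi\in C_c^\infty(\Omega)$ satisfies $0\leq\varphi\leq1$ and equals $1$ near $\supp T$, then
\[
\langle\RR_g,\varphi\rangle\leq-\varepsilon m+\tfrac34\varepsilon m<0 .
\]
This proves (1).

If $n\geq3$, then $g=(1+\varepsilon w)^{1/(n-1)}I$ and $|R_g|\lesssim\vartheta$ near infinity. So $g$ is asymptotically flat, and the limit in \eqref{eq2.2} is
\[
-\varepsilon\lim_{r\to\infty}\int_{|x|=r}\partial_rw\,d\HH^{n-1}=-\varepsilon\int(h'-\vartheta)=-\frac{\varepsilon m}2 .
\]
This proves (3).
\end{proof}

\begin{cor}\label{cor3.2}
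Suppose that $\Sigma$ supports a nonzero finite positive measure $\mu$, and that $\LL S-\mu$ is a bounded function for some compactly supported Lipschitz field $S$. Then $\Sigma$ is not removable.
\end{cor}

\begin{proof}
Take $h=\mu-\LL S$ in Theorem \ref{thm3.1}. Then $T=\mu$ and $\int h=\mu(\Sigma)>0$.
\end{proof}

\section{The characterization in the plane}\label{sec4}

The aim of this section is to prove the following result.

\begin{thm}\label{thm4.1}
A compact set $\Sigma\subset\R^2$ is removable if and only if $\HH^1(\Sigma)=0$.
\end{thm}

The main step concerns a first order equation. It is related by duality to the endpoint case of the trace inequalities studied in \cite{GRV}. We know of no published proof, so we give one.

\begin{prop}\label{prop4.2}
Let $\mu$ be a compactly supported positive measure in $\R^2$ with $\mu(B(x,r))\leq r$ for all $x$ and $r$. There is $h\in C_c^\infty(\R^2)$ with the following property. For every unit vector $F$ there is a bounded, compactly supported field $\sigma$ such that $\dv\sigma=F(\mu-h)$.
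\end{prop}

\subsection{The kernels}
Fix $F$. The equation $\dv K=F\delta_0$ has many solutions. We select finitely many, so that for every matrix $s$ one of them points against $s$ everywhere.

\begin{lem}\label{lem4.3}
There are $c\in(0,1]$ and $\omega_1,\dots,\omega_N\in C^\infty(S^1)$, with $\int_{S^1}\omega_i(\theta)\theta\,d\theta=F$, such that every symmetric matrix $s$ admits an index $i$ for which
\begin{equation}\label{eq4.1}
\omega_i(\theta)\,(s\theta\cdot\theta)\leq-c\,|s|\,|\omega_i(\theta)|\qquad\text{for all }\theta\in S^1 .
\end{equation}
\end{lem}

\begin{proof}
Let $|s_0|=1$. Choose linearly independent $\theta_1,\theta_2\in S^1$ with $s_0\theta_k\cdot\theta_k\neq0$, and write $F=c_1\theta_1+c_2\theta_2$. Replacing $\theta_k$ by $-\theta_k$ if necessary, we may assume that $c_k(s_0\theta_k\cdot\theta_k)\leq0$. Take smooth functions $\beta_k\geq0$, supported in small disjoint arcs around $\theta_k$, with $\int\beta_k(\theta)\theta\,d\theta=\theta_k$. Then $\omega=c_1\beta_1+c_2\beta_2$ satisfies \eqref{eq4.1}, with some $c>0$, for all $s$ near $s_0$. The lemma follows from the compactness of the unit sphere.
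\end{proof}

Let $\chi:[0,\infty)\to[0,1]$ be smooth and nonincreasing, equal to $1$ on $[0,1/2]$ and to $0$ on $[3/4,\infty)$. For $r>0$, $z\neq0$ and $\hat z=z/|z|$, put
\[
K_i^r(z)=\chi\Big(\frac{|z|}r\Big)\,\omega_i(\hat z)\,\frac{\hat z\otimes\hat z}{|z|},\qquad k_i^r(z)=|K_i^r(z)|,
\]
and let both vanish at $z=0$. They are bounded by $C|z|^{-1}$ and their gradients by $C|z|^{-2}$, uniformly in $r$. Integration in polar coordinates gives
\[
\dv K_i^1=F\delta_0-f_i,\qquad f_i(z)=-\chi'(|z|)\,\omega_i(\hat z)\,\frac{\hat z}{|z|}.
\]

We claim that $f=f_i-F\eta$ is the divergence of a smooth field $B_i$ with compact support in the unit disc. Since $\int f=0$, we have $f=\dv M$ for some smooth matrix function $M$ with such support. Since $\int z\wedge f=0$, the function $M_{12}-M_{21}$ has integral zero. So it equals $\partial_1b_1+\partial_2b_2$, with $b_1,b_2$ smooth and compactly supported in the disc. Adding $(\partial_2b_k,-\partial_1b_k)$ to the $k$-th row of $M$ makes the matrix symmetric and preserves its divergence. This proves the claim.

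Set $B_i^r=r^{-1}B_i(\cdot/r)$ and $G_i^r=K_i^r+B_i^r$. For $r=0$ we let all these kernels be zero. Then
\begin{equation}\label{eq4.2}
\dv G_i^r=F(\delta_0-\eta_r),\qquad\|G_i^r\|_{L^1}\lesssim r\qquad(r\geq0).
\end{equation}

\subsection{The construction}
Let $D$ be a large constant, to be fixed below. We define bounded open sets $\Omega_j$ and Borel fields $\sigma_j$ by induction. Let $\Omega_0$ be an open disc containing $\supp\mu$, and let $\sigma_0=0$. Given $\Omega_j$ and $\sigma_j$, put
\[
\rho_j(x)=\dist(x,\R^2\setminus\Omega_j),\qquad d_j(x)=\tfrac12\rho_j(x).
\]
Let $i_j(x)$ be the least index which satisfies \eqref{eq4.1} for $s=\sigma_j(x)$. It is a Borel function of $x$. Since $\rho_j$ is $1$-Lipschitz,
\begin{align}
|y-x|<d_j(x)\quad&\Longrightarrow\quad \tfrac13\rho_j(y)<d_j(x)<\rho_j(y),\label{eq4.3}\\
|y-x|\leq\tfrac15\rho_j(y)\quad&\Longrightarrow\quad|y-x|\leq\tfrac12d_j(x).\label{eq4.4}
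\end{align}
Consider the positive potential and its level set
\[
U_j(y)=\int k_{i_j(x)}^{d_j(x)}(y-x)\,d\mu(x),\qquad\Omega_{j+1}=\{U_j>D\}.
\]
By Fatou's lemma $U_j$ is lower semicontinuous, and by \eqref{eq4.3} it vanishes outside $\Omega_j$. So $\Omega_{j+1}$ is an open subset of $\Omega_j$, and $d_{j+1}\leq d_j$. Finally, set
\begin{align*}
V_j(y)&=\int\big(k_{i_j(x)}^{d_j(x)}-k_{i_j(x)}^{d_{j+1}(x)}\big)(y-x)\,d\mu(x),\\
P_j(y)&=\int\big(K_{i_j(x)}^{d_j(x)}-K_{i_j(x)}^{d_{j+1}(x)}\big)(y-x)\,d\mu(x),\\
E_j(y)&=\int\big(B_{i_j(x)}^{d_j(x)}-B_{i_j(x)}^{d_{j+1}(x)}\big)(y-x)\,d\mu(x),
\end{align*}
and $\sigma_{j+1}=\sigma_j+P_j+E_j$. The integrand of $V_j$ is the norm of that of $P_j$, so $|P_j|\leq V_j$. All three functions vanish outside $\Omega_j$. The next lemma shows in particular that the integrals converge at every point.

\begin{lem}\label{lem4.4}
There is $C_0$, independent of $j$ and $D$, such that the following hold when $D>C_0$.
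\begin{enumerate}
\item $|E_j|\leq C_0$ and $V_j\leq D+C_0$ everywhere, and $V_j\geq D-C_0$ in $\Omega_{j+1}$.
\item $d_{j+1}\leq d_j/2$.
\item If $|y-x|<d_j(x)$, then $|\sigma_j(y)-\sigma_j(x)|\leq C_0$.
\end{enumerate}
\end{lem}

\begin{proof}
By \eqref{eq4.3}, $|B_i^{d_l(x)}(y-x)|$ vanishes unless $|x-y|<\rho_l(y)$, and then it is at most $C/\rho_l(y)$. The growth of $\mu$ gives $|E_j|\leq C$. Outside $\Omega_{j+1}$ we have $V_j\leq U_j\leq D$, and (2) is trivial there.

Fix $y\in\Omega_{j+1}$, write $\rho=\rho_{j+1}(y)$, and let
\[
W(y')=\int_{|x-y|\geq2\rho}k_{i_j(x)}^{d_j(x)}(y'-x)\,d\mu(x).
\]
Since $\int_{|x-y|\geq2\rho}|x-y|^{-2}d\mu(x)\lesssim1/\rho$, the oscillation of $W$ on $\overline B(y,\rho)$ is at most $C$. This closed disc contains a point $z\notin\Omega_{j+1}$, where $W(z)\leq U_j(z)\leq D$. On the other hand, $U_j>D$ on $B(y,\rho)$, and the mean of $U_j-W$ over $B(y,\rho)$ is at most $C\mu(B(y,2\rho))/\rho\leq C$. Therefore
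\begin{equation}\label{eq4.5}
|W(y)-D|\leq C .
\end{equation}
By \eqref{eq4.3}, the integrands of $V_j(y)$ and $W(y)$ agree for $|x-y|\geq2\rho$. By \eqref{eq4.4}, that of $V_j(y)$ vanishes for $|x-y|\leq\rho/5$. The remaining annulus contributes at most $C$. Thus $|V_j(y)-D|\leq C$, which completes the proof of (1).

If $\rho_j(y)\leq2\rho$, then \eqref{eq4.3} gives $W(y)=0$. This contradicts \eqref{eq4.5} for large $D$, and (2) follows.

For (3), write $\sigma_j(y)=\int H_x(y-x)\,d\mu(x)$, where
\[
H_x=\sum_{l<j}\big(K_{i_l(x)}^{d_l(x)}-K_{i_l(x)}^{d_{l+1}(x)}\big)+\sum_{l<j}\big(B_{i_l(x)}^{d_l(x)}-B_{i_l(x)}^{d_{l+1}(x)}\big).
\]
Let $y\in\Omega_j$. The $l$-th term of the first sum is supported in $\{d_{l+1}(x)/2\leq|z|\leq d_l(x)\}$. By (2), a point $z\neq0$ lies in at most three of these annuli. By \eqref{eq4.4}, the first sum vanishes near $z=y-x$ when $|y-x|<\rho_j(y)/5$. In the second sum, \eqref{eq4.3} shows that only the radii $d_l(x)>\max(|y-x|,\rho_j(y)/3)$ matter. Each contributes at most $Cd_l(x)^{-2}$ to the gradient, and by (2) these bounds are dominated by a geometric series. Hence
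\[
|\nabla H_x(y-x)|\lesssim\big(|y-x|+\rho_j(y)\big)^{-2}.
\]
Integrating with respect to $\mu$, we get $|\nabla\sigma_j|\lesssim1/\rho_j$ in $\Omega_j$. Since $\rho_j>d_j(x)$ on $B(x,d_j(x))$, this proves (3).
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop4.2}]
Fix $D=4C_0/c$. We claim that the fields $\sigma_j$ are uniformly bounded. By Lemma \ref{lem4.4}, we have $V_j\leq2D$ and $|\sigma_{j+1}-\sigma_j|\leq2D$ everywhere.

Let $y\in\Omega_{j+1}$ and $s=\sigma_j(y)$. Every $x$ which contributes to $P_j(y)$ satisfies $|y-x|<d_j(x)$, so $|\sigma_j(x)-s|\leq C_0$. By the choice of $i=i_j(x)$,
\[
\omega_i(\theta)\,(s\theta\cdot\theta)\leq(-c|s|+2C_0)\,|\omega_i(\theta)|\qquad\text{for all }\theta .
\]
Hence $P_j(y):s\leq(-c|s|+2C_0)V_j(y)$. As $D/2\leq V_j(y)\leq2D$, we obtain
\begin{align*}
|\sigma_{j+1}(y)|^2&\leq|s|^2-cD|s|+8C_0D+2C_0|s|+4D^2\\
&\leq|s|^2-\tfrac c2D|s|+6D^2 .
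\end{align*}
So $|\sigma_{j+1}(y)|\leq|s|$ whenever $|s|\geq12D/c$. By induction, $|\sigma_j|\leq12D/c+2D$ in $\Omega_j$. At a point of $\Omega_j\setminus\Omega_{j+1}$ the sequence changes once more, by at most $2D$, and is then constant. Thus $|\sigma_j|\leq12D/c+4D$ everywhere, as claimed.

Let $\mu_j=\int\eta_{d_j(x)}(\cdot-x)\,d\mu(x)$. By \eqref{eq4.2} and Fubini's theorem,
\[
\dv\sigma_j=F(\mu_j-\mu_0).
\]
The function $h=\mu_0$ is smooth and compactly supported, and it does not depend on $F$. Since $d_j\leq2^{-j}d_0$, the measures $\mu_j$ converge weakly to $\mu$. Any weak-$*$ limit point $\sigma$ of $(\sigma_j)$ has the required properties.
\end{proof}

\subsection{From bounded fields to Lipschitz fields}

\begin{cor}\label{cor4.5}
With $\mu$ and $h$ as in Proposition \ref{prop4.2}, there is a compactly supported Lipschitz field $S$ such that $\LL S=\mu-h$.
\end{cor}

\begin{proof}
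Let $\sigma$ and $\tau$ be the fields given by Proposition \ref{prop4.2} for $F=e_1$ and $F=e_2$. The vector fields
\[
(\sigma_{12},\sigma_{22}),\qquad(\tau_{11},\tau_{12}),\qquad(\sigma_{11}-\tau_{12},\,\sigma_{12}-\tau_{22})
\]
are bounded, compactly supported and divergence free. So they have compactly supported Lipschitz stream functions. In particular there are such functions $S_{22}$, $S_{11}$, $S_{12}$ with
\[
\sigma_{12}=\partial_2S_{22},\qquad\tau_{12}=\partial_1S_{11},\qquad\sigma_{11}-\tau_{12}=2\partial_2S_{12}.
\]
Then $\mu-h=\partial_1\sigma_{11}+\partial_2\sigma_{12}=\partial_1^2S_{11}+2\partial_1\partial_2S_{12}+\partial_2^2S_{22}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm4.1}]
If $\HH^1(\Sigma)=0$, apply Theorem \ref{thm2.1}. If $\HH^1(\Sigma)>0$, combine Frostman's lemma with Corollaries \ref{cor4.5} and \ref{cor3.2}.
\end{proof}

\section{A removable set of positive measure}\label{sec5}

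Throughout this section $n\geq3$.

\begin{thm}\label{thm5.1}
There is a removable compact set $\Sigma\subset\R^n$ with $0<\HH^{n-1}(\Sigma)<\infty$. Consequently, every asymptotically flat Lipschitz metric on $\R^n$ which is admissible for $\Sigma$ has nonnegative mass.
\end{thm}

\subsection{A measure which is not a double divergence}

\begin{lem}\label{lem5.2}
There is a probability measure $\lambda$, with $(n-1)$-growth and compact support in $(0,1)^n$, such that no Lipschitz field $S$ satisfies $\LL S=\lambda$ in $(0,1)^n$.
\end{lem}

\begin{proof}
Write $x=(x',t)\in\R^{n-1}\times\R$, and let $B'(a,r)$ denote a ball in $\R^{n-1}$. For $k\geq3$ put $\rho_k=2^{-nk}$. Let $Y_k=2^{-k}\mathbb Z^{n-1}\cap[1/4,3/4]^{n-1}$, and let $Z_k$ be the set of odd multiples of $\rho_k$ in $[1/4,3/4]$. The sets $Z_k$ are pairwise disjoint, and $\#Z_k=1/(4\rho_k)$. Define
\[
\lambda=\sum_{k\geq3}\sum_{a\in Y_k}\sum_{t\in Z_k}\HH^{n-1}|_{B'(a,\rho_k)\times\{t\}} .
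\]
It is enough to treat this measure and normalize it afterwards.

Consider a ball of radius $r\leq1$. The heights of the discs with $\rho_k\geq r$ are $r$-separated, and discs at the same height are disjoint. So these discs contribute at most $Cr^{n-1}$ to the measure of the ball. The other discs contribute at most
\[
C\sum_{\rho_k<r}(1+2^kr)^{n-1}\,\frac r{\rho_k}\,\rho_k^{n-1}
\lesssim r\sum_{\rho_k<r}\rho_k^{n-2}+r^n\sum_k2^{-k}\lesssim r^{n-1}.
\]
This is where $n\geq3$ is used. Thus $\lambda$ is finite and has $(n-1)$-growth.

Suppose that $\LL S=\lambda$ with $S$ Lipschitz, and let $f=S_{nn}$. Every other term of $\LL S$ contains a derivative in $x'$, so
\[
\partial_t^2f+\dv_{x'}X=\lambda
\]
for some bounded vector field $X$. Let $\delta\in(0,1)$, $\tau_k=\delta\rho_k$ and
\[
\Delta_kf(x',t)=f(x',t+\tau_k)+f(x',t-\tau_k)-2f(x',t).
\]
Fix $a\in Y_k$. Choose a smooth $\varphi\geq0$, supported in $B'(a,\rho_k)$, with $\int\varphi=1$ and $\int|\nabla\varphi|\lesssim1/\rho_k$. For $t_0\in Z_k$, test the equation with $\varphi(x')(\tau_k-|t-t_0|)_+$, as we may after mollifying in $t$. The disc $B'(a,\rho_k)\times\{t_0\}$ contributes $\tau_k$ to the right-hand side, and the other discs make a nonnegative contribution. Hence
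\[
\int\varphi(x')\Delta_kf(x',t_0)\,dx'\geq\tau_k-C\|X\|_\infty\frac{\tau_k^2}{\rho_k}\geq\frac{\tau_k}2,
\]
provided that $\delta$ is small enough in terms of $\|X\|_\infty$. Summing over $t_0$, we see that the continuous function
\[
\Phi_k(x')=\sum_{t_0\in Z_k}\Delta_kf(x',t_0)
\]
is at least $\delta/8$ somewhere in $B'(a,\rho_k)$. This holds for every $k$ and every $a\in Y_k$. So for each $m$ the open set $\bigcup_{k\geq m}\{\Phi_k>\delta/16\}$ is dense in $(1/4,3/4)^{n-1}$. By Baire's theorem, there is a point $x'$ with $\Phi_k(x')>\delta/16$ for infinitely many $k$.

However, $f(x',\cdot)$ is Lipschitz, and
\[
\Phi_k(x')=\int_0^1\partial_tf(x',t)\,w_k(t)\,dt,\qquad
w_k=\sum_{t_0\in Z_k}\big(\mathbf 1_{(t_0,t_0+\tau_k)}-\mathbf 1_{(t_0-\tau_k,t_0)}\big).
\]
The functions $w_k$ are bounded by $1$, and their primitives tend to $0$ uniformly. So $w_k\to0$ weak-$*$ in $L^\infty$, and $\Phi_k(x')\to0$. This is a contradiction.
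\end{proof}

\subsection{The construction of the set}
We now build a Cantor set which looks like $\lambda$ at a sequence of scales.

\begin{lem}\label{lem5.3}
There are finite sets $P_j$, $j\geq1$, with the following properties, where $N_j=\#P_j$ and $r_j=N_j^{-1/(n-1)}$.
\begin{enumerate}
\item The cubes $p+[0,r_j]^n$, $p\in P_j$, are pairwise disjoint and lie in $[0,1]^n$. Also $r_j\leq2^{-j}$.
\item $\#(P_j\cap B(x,r))\leq CN_jr^{n-1}$ for $r\geq r_j$, with $C$ independent of $j$.
\item The measures $N_j^{-1}\sum_{p\in P_j}\delta_p$ converge weakly to $\lambda$.
\end{enumerate}
\end{lem}

\begin{proof}
Divide $[0,1)^n$ into half-open dyadic cubes $Q$ of side $\ell=2^{-j}$. For a large integer $N$, put $N_Q=\lfloor N\lambda(Q)\rfloor$ and $L=\lceil\max_QN_Q^{1/n}\rceil$. Each $Q$ contains $L^n$ points of the lattice $(\ell/L)\mathbb Z^n$. Choose $N_Q$ of them, and let $P_j$ be the set of all chosen points.

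For large $N$ we have $(1-2^{-j})N\leq N_j\leq N$, which gives (3). We also have $L^n\lesssim N\ell^{n-1}$. Since $N^{-1/(n-1)}$ tends to $0$ faster than $N^{-1/n}$, we can take $N$ so large that $r_j<\ell/L$. This gives (1).

If $r\geq\ell$, then (2) follows from the growth of $\lambda$. If $r_j\leq r<\ell$, the ball contains at most
\[
C\big(1+(rL/\ell)^n\big)\lesssim1+Nr^n/\ell\lesssim N_jr^{n-1}
\]
points of the lattice, because $1=N_jr_j^{n-1}$.
\end{proof}

Put $\ell_0=1$ and $\ell_j=r_1\cdots r_j$. The only cube of generation $0$ is $[0,1]^n$. Each cube $z+[0,\ell_{j-1}]^n$ of generation $j-1$ has the children
\[
z+\ell_{j-1}p+[0,\ell_j]^n,\qquad p\in P_j .
\]
Let $\Sigma_j$ be the union of the $\ell_j^{1-n}$ cubes of generation $j$, and let $\Sigma=\bigcap_j\Sigma_j$. Clearly $\HH^{n-1}(\Sigma)<\infty$.

Let $\mu$ be the probability measure on $\Sigma$ which gives mass $\ell_j^{n-1}$ to each cube of generation $j$. A ball of radius $r\in[\ell_j,\ell_{j-1})$ meets a bounded number of cubes of generation $j-1$. By Lemma \ref{lem5.3}, it meets at most $CN_j(r/\ell_{j-1})^{n-1}$ children of each. So its measure is at most $Cr^{n-1}$, and $\HH^{n-1}(\Sigma)>0$.

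\begin{proof}[Proof of Theorem \ref{thm5.1}]
Let $g$ be admissible for $\Sigma$ on $\Omega$, and let $A=\cof g$. Consider the cutoff functions
\[
\chi_j=\min\big\{1,\,(2-\dist(\cdot,\Sigma)/\ell_j)_+\big\}.
\]
They satisfy $|\nabla\chi_j|\leq1/\ell_j$. The support of $\chi_j$ is covered by the $2\ell_j$-neighborhoods of the cubes $Q$ of generation $j$, each of volume at most $C\ell_j\mu(Q)$. Since $\dv A$ and $q_g$ are bounded near $\Sigma$, \eqref{eq2.1} gives
\begin{equation}\label{eq5.1}
\limsup_{j\to\infty}|\langle\RR_g,\varphi\chi_j\rangle|\leq C_g\int|\varphi|\,d\mu\qquad\text{for }\varphi\in C_c^\infty(\Omega).
\end{equation}
If $\varphi\geq0$, then $\langle\RR_g,\varphi(1-\chi_j)\rangle\geq0$. Hence $\RR_g+C_g\mu\geq0$, and $\RR_g$ is a signed Radon measure. By dominated convergence, $\langle\RR_g,\varphi\chi_j\rangle\to\int_\Sigma\varphi\,d\RR_g$. Using \eqref{eq5.1} again, we conclude that
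\[
\RR_g=b\mu+\nu,\qquad b\in L^\infty(\mu),\quad\nu\geq0,\quad\nu(\Sigma)=0 .
\]
It remains to prove that $b=0$ $\mu$-almost everywhere.

Let $Q_j(x)$ be the cube of generation $j$ which contains $x\in\Sigma$. For large $j$ we have $\Sigma_j\subset\Omega$, and
\[
\int\frac{\nu(Q_j(x))}{\mu(Q_j(x))}\,d\mu(x)=\nu(\Sigma_j)\longrightarrow0 .
\]
Together with the martingale convergence theorem, this shows that along a subsequence, for $\mu$-almost every $x$,
\begin{equation}\label{eq5.2}
\ell_j^{1-n}\,\nu(Q_j(x))\to0,\qquad\ell_j^{1-n}\int_{Q_j(x)}|b-b(x)|\,d\mu\to0 .
\end{equation}
Fix such an $x$, and write $Q_j(x)=z_j+[0,\ell_j]^n$. The fields
\[
A_j(y)=\ell_j^{-1}\big(A(z_j+\ell_jy)-A(z_j)\big),\qquad y\in[0,1]^n,
\]
are uniformly Lipschitz and vanish at $0$. A further subsequence converges uniformly to a Lipschitz field $A_\infty$. Let $\varphi\in C_c^\infty((0,1)^n)$ and $\varphi_j=\varphi((\cdot-z_j)/\ell_j)$. Then
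\[
\langle\LL A_j,\varphi\rangle=\ell_j^{1-n}\Big(\int\varphi_j\,q_g\,dy-\int\varphi_j\,b\,d\mu-\int\varphi_j\,d\nu\Big).
\]
The first term is $O(\ell_j)$. By Lemma \ref{lem5.3}, $\ell_j^{1-n}\int\varphi_j\,d\mu\to\int\varphi\,d\lambda$. So \eqref{eq5.2} yields $\LL A_\infty=-b(x)\lambda$ in $(0,1)^n$, and Lemma \ref{lem5.2} forces $b(x)=0$.

Thus $\RR_g=\nu\geq0$, and $\Sigma$ is removable. The assertion about the mass follows from Theorem \ref{thm2.1}.
\end{proof}

\section{Further results in higher dimensions. Cylinders and Cantor sets}\label{sec6}

Let $\Sigma$ be compact and $r>0$. Two points of $\Sigma$ belong to the same \emph{$r$-component} if they are joined by a finite chain in $\Sigma$ with steps of length at most $r$. As in \cite{DS}, $\Sigma$ is \emph{uniformly disconnected} if, for some $C$ and all $r>0$, every $r$-component has diameter at most $Cr$.

\begin{thm}\label{thm6.1}
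Let $n\geq3$. Suppose that the compact set $\Sigma\subset\R^n$ is uniformly disconnected, or that $\Sigma=K\times[0,1]^{n-2}$ with $K\subset\R^2$. Then $\Sigma$ is removable if and only if $\HH^{n-1}(\Sigma)=0$.
\end{thm}

\begin{proof}
By Theorem \ref{thm2.1}, we may assume that $\HH^{n-1}(\Sigma)>0$. We verify the hypothesis of Corollary \ref{cor3.2}.

If $\Sigma=K\times[0,1]^{n-2}$, then $\HH^1(K)>0$. Take a nonzero measure $\mu$ on $K$, together with $h$ and $S$ as in Corollary \ref{cor4.5}. Take also a nonzero $\varphi\geq0$ in $C_c^\infty((0,1)^{n-2})$. The field on $\R^2\times\R^{n-2}$ with upper left block $S(x)\varphi(z)$, and zeros elsewhere, has double divergence $(\mu-h)\otimes\varphi$. This settles the case of cylinders.

Now let $\Sigma$ be uniformly disconnected. After a dilation, its diameter is at most $1$. Let $\mu$ be a nonzero measure on $\Sigma$ with $(n-1)$-growth. Put $r_k=10^{-k}$ and $u_k=\Gamma*\eta_{r_k}*\mu$. Since $\Gamma*\eta_r=\Gamma$ outside $B(0,r)$, we have $u_k=\Gamma*\mu$ wherever $\dist(\cdot,\Sigma)>r_k$. The growth of $\mu$ gives
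\begin{equation}\label{eq6.1}
|u_{k+1}-u_k|\lesssim r_k,\qquad|\nabla u_{k+1}-\nabla u_k|\lesssim1,\qquad|\nabla^2u_k|\lesssim r_k^{-1}.
\end{equation}

We correct the fields $u_kI$ by linearized changes of coordinates. For a vector field $X$, let
\[
\mathcal PX=\frac1{2(1-n)}\big(\nabla X+\nabla X^T-2(\dv X)I\big).
\]
Then $\LL\mathcal PX=0$. Moreover, for $\alpha\in\R$ and $v\in\R^n$,
\begin{equation}\label{eq6.2}
X(z)=\alpha z+(v\cdot z)z-\tfrac12|z|^2v\quad\Longrightarrow\quad\mathcal PX=(\alpha+v\cdot z)I .
\end{equation}

Let $\mathcal D_k$ be the finite family of $r_k$-components of $\Sigma$, so that $\mathcal D_0=\{\Sigma\}$. We regard members of different families as distinct. For $Q\in\mathcal D_k$, choose $x_Q\in Q$, and let $p_Q$ be the first order Taylor polynomial of $u_k$ at $x_Q$. Put $m_Q=p_Q-p_{\widehat Q}$, where $\widehat Q\in\mathcal D_{k-1}$ contains $Q$. If $k=0$, put $m_Q=p_Q$. By \eqref{eq6.1}, $|m_Q(x_Q)|\lesssim r_k$ and $|\nabla m_Q|\lesssim1$.

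Let $X_Q$ be the vector field \eqref{eq6.2}, centered at $x_Q$, with $\mathcal PX_Q=m_QI$. Let $\chi_Q$ be a smooth function which equals $1$ on the $r_k/4$-neighborhood of $Q$, is supported in its open $r_k/2$-neighborhood, and satisfies $|\nabla^i\chi_Q|\lesssim r_k^{-i}$ for $i\leq2$. The fields $L_Q=\mathcal P(\chi_QX_Q)$ satisfy
\[
|L_Q|\lesssim r_k,\qquad|\nabla L_Q|\lesssim1,\qquad\LL L_Q=0,
\]
and those of one generation have disjoint supports. Define
\[
S_k=u_kI-\sum_{l\leq k}\sum_{Q\in\mathcal D_l}L_Q .
\]
These fields converge uniformly to a field $S$ with $\LL S=\mu$. We check that they are uniformly Lipschitz.

Let $y\in\R^n$. If $\dist(y,\Sigma)\geq1/4$, then only generation $0$ contributes near $y$, and $|\nabla S_k(y)|\lesssim1$. Otherwise, let $l\leq k$ be the largest index with $\dist(y,\Sigma)<r_l/4$, and let $Q\in\mathcal D_l$ be the component nearest to $y$. Near $y$, the terms of generations at most $l$ add up to $p_QI$. Those of generations at least $l+2$ vanish there, and $u_k=u_{\min(k,l+2)}$. By \eqref{eq6.1},
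\[
|\nabla S_k(y)|\lesssim1+|\nabla u_l(y)-\nabla u_l(x_Q)|\lesssim1 .
\]
So $S$ is Lipschitz. Multiplying it by a test function which equals $1$ near $\Sigma$, we obtain the field required in Corollary \ref{cor3.2}.
\end{proof}

\begin{cor}\label{cor6.2}
For every $n\geq3$ there are a purely $(n-1)$-unrectifiable Cantor set $\Sigma\subset\R^n$ with $\HH^{n-1}(\Sigma)<\infty$ and an asymptotically flat Lipschitz metric of negative mass which is admissible for $\Sigma$.
\end{cor}

\begin{proof}
Start with $[0,1]^n$, and repeatedly replace each cube by its $2^n$ corner cubes of relative side $2^{-n/(n-1)}<1/2$. The limit set $\Sigma$ is uniformly disconnected, and $0<\HH^{n-1}(\Sigma)<\infty$. Its projections onto all the coordinate hyperplanes are null, so it is purely unrectifiable by the area formula. Apply Theorems \ref{thm6.1} and \ref{thm3.1}.
\end{proof}

\end{document}
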